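\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Def}{Definition}[section]
\newtheorem{Th}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Ex}[Def]{Example}
\newtheorem{Nota}[Def]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}

\begin{document}

\title[Uniformization and thin monodromy]
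{Uniformization and thin monodromy groups \\
for Lauricella's $F_C$ and for twisted K3 periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schwarz maps of hypergeometric integrals whose intersection form is
neither definite nor Lorentzian. We construct compact complex orbifolds of
dimensions two, three and four which they uniformize. The integrals are Appell's
$F_4$ for $236$ parameter sets, a factor of rank seven of Lauricella's $F_C$ in
three variables, and two twists of the periods of a family of K3 surfaces.
Their monodromy groups are discrete and Zariski dense in $\PU(2,2)$, $\PU(4,3)$
and $\PU(2,4)$, respectively. They are not lattices, and they have infinite
index in the arithmetic groups containing them.
\end{abstract}

\maketitle

\section{Introduction}
Write $(a,n)=\Ga(a+n)/\Ga(a)$ and $|n|=n_1+\cdots+n_m$. Lauricella's series
$$
F_C(a,b,c;x)=\sum_{n_1,\dots,n_m\ge0}
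\frac{(a,|n|)\,(b,|n|)}{\prod_k (c_k,n_k)\,n_k!}\;x_1^{n_1}\cdots x_m^{n_m}
$$
satisfies a system $E_C(a,b,c)$ of rank $2^m$. It is the Gauss series for $m=1$
and Appell's $F_4$ for $m=2$. Goto \cite{G} expressed a basis of solutions as
integrals over twisted cycles and computed the intersection numbers of these
cycles. For real parameters, these numbers give a Hermitian form which is
invariant under the monodromy group.

The ratio of a basis of solutions is called the Schwarz map. A classical problem
is to find systems for which the monodromy group is discrete and the Schwarz map
has a single-valued automorphic inverse. For Lauricella's $F_D$ with a form of
signature $(1,N)$, this is the theory of Picard, Terada and Deligne--Mostow
\cite{DM}. In that theory and its extensions, such as \cite{CHL}, \cite{MSY} and
\cite{YZ}, the image is dense in a Hermitian symmetric domain and the monodromy
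group is a lattice. If the form has signature $(2,2)$, as often happens for
$F_4$, the period domain has dimension five and the base has dimension two. The
argument of \cite{DM} then no longer applies.

A related problem is to decide whether a monodromy group is arithmetic or thin,
that is, of finite or infinite index in the integral points of its Zariski
closure. Goto and Koike \cite{GK} studied the Zariski closure for $E_C$, and
asked about arithmeticity for $a=b=1/2$, $c_k=1$. Many thin groups are known in
one variable; see \cite{BT}, \cite{FMS}, \cite{F} and \cite{YuZh}. In the
examples known to us whose period map has rank at least two, thinness comes from
a lattice in $\PU(N,1)$ or from a product, as in \cite{DM} and \cite{N}.

In this paper, we treat both problems for the following three families, which
are specified in Definition \ref{families}.
$$
\begin{array}{c|l|c|c|c}
 & \text{integral} & \text{variables }N & \text{rank} & \text{signature}\\ \hline
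\text{(I)} & F_4,\ 236\text{ parameter sets} & 2 & 4 & (2,2)\\
\text{(II)} & F_C(\tfrac58,\tfrac12,(\tfrac78,\tfrac78,\tfrac78);x) & 3 & 7 & (4,3)\\
\text{(III)} & \iint t^{\nu-1}g(s,t)^{-1/2}\,ds\,dt,\ \ \nu=\tfrac18,\tfrac1{12}
 & 4 & 6 & (2,4)
\end{array}
$$
In (III), the equation $y^2=g(s,t)$ defines a family of elliptic K3 surfaces.
For $\nu=0$, its period map is inverted by Hermitian modular forms \cite{NS}.

The first main result, Theorem \ref{main1}, is that each Schwarz map embeds the
universal covering of an explicit compact orbifold as a closed submanifold of the
domain of positive lines. In particular, the inverse is single-valued and
automorphic, and the monodromy group is the orbifold fundamental group. The
second, Theorem \ref{main2}, is that these groups are Zariski dense and thin. As
far as we know, they are the first hypergeometric monodromy groups in several
variables shown to be discrete, Zariski dense and of infinite covolume in a simple
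Lie group of higher rank.

The idea is as follows. We choose the exponents so that the integrand is the only
square integrable holomorphic form, and so that its derivatives give all classes
of type $(1,1)$. By the period inequalities, the tangent spaces of the Schwarz map
are then maximal negative subspaces for the intersection form. In real
pseudo-hyperbolic geometry, a complete submanifold with this property is known to
be an entire graph; see \cite{Me} and Proposition 3.10 of \cite{LTW}. We adapt
that argument to the Hermitian case. Over curves, Filip \cite{F} obtains
discreteness from a related condition on the Hodge filtration. The main work is
to find integrals for which completeness holds. It requires the exponents to
satisfy more integrality conditions than there are parameters. We verify these
conditions in Sections \ref{section-FC} and \ref{section-K3}.

We consider only compact orbifolds, and we do not claim that our list contains
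all discrete monodromy groups of $E_C$.

\section{Differential equations and integral representations}
We recall what we need about $E_C$, and define the three families.

\begin{Nota}
For $I\subset\{1,\dots,m\}$ we put
\begin{gather*}
\la_0=a-b,\quad \la_k=1-c_k\ (1\le k\le m),\quad
\la_I=\sum_{i\in I}\la_i,\quad x^{\la_I}=\prod_{i\in I}x_i^{\la_i},\\
A=a+\la_1+\cdots+\la_m,\quad B=b,\quad \mu=\frac{m+1}{2}-A-B .
\end{gather*}
The numbers $\la_0,\dots,\la_m,\mu$ determine $(a,b,c)$. A unit means a
holomorphic function which does not vanish at the point considered.
\end{Nota}

With $\theta_k=x_k\pa/\pa x_k$ and $\theta=\sum\theta_k$, the system $E_C$ is
\begin{equation}\label{EC}
\theta_k(\theta_k-\la_k)f=x_k(\theta+a)(\theta+b)f\qquad(1\le k\le m).
\end{equation}
We regard $\C^m$ as the chart $x_0=1$ of $\P^m$. By \cite{HT}, the singular locus is
$$
S=(x_0\cdots x_m\,R=0),\qquad
R=\prod_{\pm}\bigl(\sqrt{x_0}\pm\sqrt{x_1}\pm\cdots\pm\sqrt{x_m}\bigr).
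$$
If $\la_1,\dots,\la_m\notin\Z$, there is a basis of solutions near the origin of
the form $f_I=x^{\la_I}\cdot(\text{unit})$, where the unit is again a series $F_C$.

\begin{Prop}[Proposition 4.3 and Theorem 4.4 of \cite{G}]\label{Goto}
Assume that none of the numbers $\la_1,\dots,\la_m$, $a+\la_I$, $b+\la_I$ is an
integer, and put
$$
\om_C=\prod_{k=1}^m t_k^{\la_k}\cdot\Bigl(1-\sum t_k\Bigr)^{-A}
\Bigl(1-\sum\frac{x_k}{t_k}\Bigr)^{-B}\frac{dt_1\wedge\cdots\wedge dt_m}{t_1\cdots t_m}.
$$
There are twisted cycles $\De_I$ such that
$$
\int_{\De_I}\om_C=\prod_{i\in I}\Ga(-\la_i)\prod_{j\notin I}\Ga(\la_j)\cdot
\frac{\Ga(1-A)\,\Ga(1-B)}{\Ga(1-a-\la_I)\,\Ga(1-b-\la_I)}\cdot f_I .
$$
\end{Prop}

Put $t_k=-y_k/y_0$. Up to a constant, $\om_C$ is the invariant form of the torus
multiplied by
\begin{equation}\label{sym}
\prod_{k=0}^m y_k^{\la_k}\cdot P^{-A}Q^{-B},\qquad
P=\sum_{k=0}^m y_k,\quad Q=\sum_{k=0}^m\frac{x_k}{y_k}.
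\end{equation}
Thus the pairs $(x_k,\la_k)$, $0\le k\le m$, play symmetric roles.

For the third family, we put
$$
g=s^3+\al(t)s+\be(t),\qquad \al(t)=\al_0+\al_1t,\quad
\be(t)=\be_{-1}t^{-1}+\be_0+\be_1t+\be_2t^2 .
$$
The torus $G=(\C^*)^2$ acts on the coefficients by $\al_j\mapsto u^2v^j\al_j$ and
$\be_j\mapsto u^3v^j\be_j$. Let
$$
\Om=\{(\be_{-1},\al_0,\be_0)\ne0,\ \ (\be_1,\al_1,\be_2)\ne0\}\subset\C^6 .
$$
The six weights lie in an open half-plane, and a line separates the two triples.
Hence $\Om/G$ is a projective toric orbifold of dimension four. Let
$\Sigma\subset\Om$ be the closure of the set where the curve $g=0$ has a singular
point in $\C\times\C^*$. It is irreducible, since a prescribed singular point
imposes three independent affine linear conditions. Let $\Om^\circ$ be the
complement of $\Sigma\cup(\be_{-1}\be_2=0)$.

\begin{Def}\label{families}
We consider the following $2$-forms $\om$, depending on a point of a base
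$X^\circ$ of dimension $N$.
\begin{enumerate}[{\rm(I)}]
\item Let $m=2$, $\la_k=1/p_k$ and $\mu=1/q$, with integers $p_0,p_1,p_2\ge2$ and
$q\ge3$ such that
\begin{equation}\label{chamber}
\frac1{p_0}+\frac1{p_1}+\frac1{p_2}<\frac12+\frac1q .
\end{equation}
For each $k$, we assume that $\ka_k=\frac12-\frac1q-\frac1{p_k}$ satisfies
\begin{equation}\label{INT}
\ka_k<0,\qquad\text{or}\qquad \ka_k=1/r_k\ \text{ with }\ r_k\in\Z_{>0},\ \ p_k\mid 2r_k .
\end{equation}
We put $\om=\om_C$ and $X^\circ=\P^2-S$.
\item Let $m=3$, $\la_0=\cdots=\la_3=1/8$ and $\mu=1/2$, so that $A=1$ and $B=1/2$.
Let $\om$ be the residue of $\om_C$ along $P=0$, and let $X^\circ=\P^3-S$.
\item Let $(p,q)=(8,4)$ or $(12,3)$ and $\nu=1/p$, so that $\frac12-2\nu=\frac1q$.
We put $\om=t^{\nu}g^{-1/2}\,ds\wedge dt/t$ and $X^\circ=\Om^\circ/G$.
\end{enumerate}
\end{Def}

In (III), the action of $G$ multiplies all integrals of $\om$ by $u^{-1/2}v^{-\nu}$.
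Their ratios are therefore multi-valued functions on $X^\circ$.

\begin{Ex}
The equation $1/p+1/q+1/r=1/2$ has ten unordered solutions in positive integers.
From them we obtain the following list for {\rm(I)}. The last column counts the
unordered triples $(p_0,p_1,p_2)$ satisfying \eqref{chamber}, and there is none
for other $q$.
$$
\begin{array}{c|l|c}
q & \text{values of $p_k$ allowed by \eqref{INT}} & \text{triples}\\ \hline
3 & 2,3,4,5,7,8,9,10,12,18 & 188\\
4 & 2,3,5,6,8,12 & 32\\
5 & 2,3,4,5,10 & 11\\
6 & 2,4,6 & 2\\
8 & 2,3,4,8 & 3
\end{array}
$$
For instance, $p_0=p_1=p_2=q=6$ gives $F_4(\frac7{12},\frac5{12},\frac56,\frac56;x)$.
\end{Ex}

\section{Twisted cohomology groups and period inequalities}
Let $Z$ be a smooth projective surface or a projective orbifold surface, and let
$D$ be a normal crossing divisor such that $Z-D$ is a smooth affine surface. Let
$\om$ be a multi-valued $2$-form without zeros or poles on $Z-D$, some power of
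which is rational. Along a component $z=0$ of $D$, we write
$\om=(\text{unit})\cdot z^{e-1}dz\wedge dz'$ and call $e$ the exponent. We regard
$\om$ as a form with values in a local system $\CL$ of rank one, and put
$V=H^2(Z-D,\CL)$. The following is standard Hodge theory; see \cite{EV}, \cite{St}.

\begin{Prop}\label{Hodge}
Assume that all exponents satisfy $0<e<1$.
\begin{enumerate}[{\rm(i)}]
\item We have $H_c^2(Z-D,\CL)=V=V^{2,0}\oplus V^{1,1}\oplus V^{0,2}$ and
$\dim V=\chi(Z-D)$. The decomposition is orthogonal for the intersection form
$H(\varphi,\psi)=\int\varphi\wedge\bar\psi$, which is positive on $V^{2,0}$ and
$V^{0,2}$, and negative on $V^{1,1}$.
\item We have $V^{2,0}=\C\om$, $V^{1,1}\simeq H^1(Z,T_Z(-\log D))$ and
$\dim V^{0,2}=h^0(2K_Z+D)$.
\item In an equisingular family, the derivatives of $\om$ lie in
$F^1=V^{2,0}\oplus V^{1,1}$. Modulo $\C\om$, they are the Kodaira--Spencer classes.
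\end{enumerate}
\end{Prop}
\begin{proof}
All local monodromies are non-trivial and $Z-D$ is affine. So the cohomology
agrees with that with compact support, and is concentrated in degree two. Thus $V$
is an eigenspace in the primitive cohomology of a cyclic covering of $Z$ with
quotient singularities, which gives (i). Let $\bar\CL$ be the extension of $\CL$
with residues in $(0,1)$. Then $V^{j,2-j}\simeq H^{2-j}(\Om_Z^j(\log D)\otimes\bar\CL)$.
By the assumption, $\om$ trivializes $\Om_Z^2(\log D)\otimes\bar\CL$. Hence the
sheaves for $j=2,1,0$ are $\CO$, $T_Z(-\log D)$ and $\CO(-K_Z-D)$, which gives (ii).
The claim (iii) is Griffiths' formula for the derivative of the period map.
\end{proof}

\begin{Prop}\label{types}
Proposition \ref{Hodge} applies to {\rm(I)}, {\rm(II)} and {\rm(III)}. The Hodge
numbers are $(1,2,1)$, $(1,3,3)$ and $(1,4,1)$, respectively. The Kodaira--Spencer
map is bijective at every point of $X^\circ$.
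\end{Prop}
\begin{proof}
In each case we write $D=D'+C$, where $(Z,D')$ is fixed and $C$ moves. An
infinitesimal motion of $C$ has zero Kodaira--Spencer class if and only if it is
induced by a global vector field tangent to $D'$.

(I) Let $Z$ be the blow-up of the $y$-plane at the three coordinate points. Let
$D'$ be the union of the toric boundary and $P=0$, and let $C$ be $Q=0$. These
curves cross normally for $x\notin S$. By \eqref{sym}, the exponents are $1-A$,
$1-B$, $B+\la_i$ and $B+\la_i+\la_j$ for $i\ne j$. We have
$$
2A=\tfrac32-\mu+(\la_0+\la_1+\la_2),\qquad 2B=\tfrac32-\mu-(\la_0+\la_1+\la_2).
$$
So \eqref{chamber} gives $0<B<A<1$, and all exponents lie in $(0,1)$. We have
$\chi(Z-D)=4$ and $2K_Z+D\sim0$. No non-zero vector field is tangent to $D'$.

(II) Let $Z$ be the blow-up of the plane $P=0$ at the six points $y_i=y_j=0$. Let
$D'$ consist of the four lines $y_i=0$ and the six exceptional curves. Let $C$ be
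the cubic $y_0y_1y_2y_3Q=0$. It passes through the six points transversally to the
lines, and it is smooth for $x\notin S$. The exponents along the lines, the
exceptional curves and $C$ are $5/8$, $3/4$ and $1/2$. We have $\chi(Z-D)=1+6=7$,
and $2K_Z+D$ is the pull-back of a line. Again no non-zero vector field is tangent
to $D'$.

(III) Let $Z$ be the toric orbifold of the triangle with vertices $s^3,t^{-1},t^2$.
Let $D'$ consist of the two divisors along which $(s,t)$ has orders $(-1,3)$ and
$(-2,-3)$, so that $Z-D'=\C\times\C^*$. The curve $C=(g=0)$ is smooth of genus
three, and it meets each component of $D'$ once and transversally. The exponents
are $\frac12+3\nu$, $1-3\nu$ and $\frac12$, and $\chi(Z-D)=6$. The sections of
$2K_Z+D$ are spanned by the monomials interior to the triangle and divisible by
$s^2$, and the only one is $s^2$. The vector fields tangent to $D'$ are spanned by
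$s\pa_s$, $t\pa_t$ and $\pa_s$. So the trivial motions of our coefficients are
spanned by $3g-s\pa_sg$ and $t\pa_tg$. These are the directions of the $G$-orbit.

In each case the Kodaira--Spencer map is injective and $\dim V^{1,1}=N$.
\end{proof}

We call the integrals of $\om$ over twisted cycles the periods. They are the
values of flat linear forms on $\om\in V$.

\begin{Lem}\label{PL}
Let $\tau$ be a local equation of $R=0$ in the cases {\rm(I)} and {\rm(II)}, and of
$\Sigma$ in the case {\rm(III)}, at a general point. Put $\mu=1/2$ in {\rm(III)}.
There is a basis of twisted cycles such that one period is
$\tau^{\mu}\cdot(\text{unit})$ and the others are holomorphic.
\end{Lem}
\begin{proof}
In (I) the curves $P=0$ and $Q=0$ become simply tangent. In (II) and (III) the
curve $C$ acquires one node. Near this point, $\om/(dz_1\wedge dz_2)$ is a unit times
$$
z_2^{-A}(\tau-z_1^2-z_2)^{-B}\qquad\text{or}\qquad(\tau-z_1^2-z_2^2)^{-1/2}.
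$$
The twisted homology of the boundary of a small ball, with $D$ removed, is zero;
in the first case we use $2(A+B)=3-2/q\notin\Z$. So the twisted homology is the
direct sum of the part outside the ball and the line spanned by the vanishing
chamber. The former gives holomorphic periods. By scaling, the latter gives
$\tau^\mu$ times a holomorphic function. Its value at $\tau=0$ is a non-zero
multiple of a convergent positive integral.
\end{proof}

\section{A criterion for uniformization}
Put $l=\dim V^{0,2}$, so that $H$ has signature $(l+1,N)$, and put
$$
\D=\{[v]\in\P(V)\mid H(v,v)>0\}.
$$
We identify the spaces $V$ by parallel transport. The Schwarz map is the
multi-valued map $\si=[\om]:X^\circ\to\D$, and $\Ga\subset\PU(H)$ denotes its
monodromy group. The period map $\Phi=(\C\om\subset F^1)$ is a horizontal
holomorphic map to the domain of flags with signatures $(1,0)$ and $(1,N)$.

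If $H(v,v)=1$, we identify the tangent space of $\D$ at $[v]$ with $v^\perp$. We call
an immersion into $\D$ \emph{spacelike} if $H$ is negative definite on its tangent
spaces. Then $-H$ induces a Hermitian metric on the source. By Propositions
\ref{Hodge} and \ref{types}, $\si$ is a spacelike immersion on $X^\circ$.

\begin{Prop}\label{graph}
Let $Y$ be a connected complex manifold of dimension $N$, and let $\si:Y\to\D$ be a
spacelike holomorphic immersion whose induced metric is complete. Then $\si$ is a
closed embedding, and $Y$ is diffeomorphic to $\R^{2N}$.
\end{Prop}
\begin{proof}
Take an orthogonal decomposition $V=V_+\oplus V_-$ into a positive and a negative
subspace, with the norms given by $H$ and $-H$. For $y\in Y$, choose $v\in\si(y)$
with $H(v,v)=1$, and put $\rho(y)=\|v_-\|$. A tangent vector at $y$ is represented
by $w\in v^\perp$, and its length satisfies
$$
|w|^2=\|w_-\|^2-\|w_+\|^2\le\|w_-\|^2 .
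$$
Since $\dim V_-=N$, the map $w\mapsto w_-$ is a bijection from $T_yY$ to $V_-$. For
the vector with $w_-=v_-$, we have $d\rho(w)=\rho$ and $|w|\le\rho$. Hence
$|\nabla\rho|\ge1$ wherever $\rho>0$. At a zero of $\rho$, the Hessian of $\rho^2$ is
$2\|w_-\|^2$, so the zeros are non-degenerate minima of $\rho^2$.

The flow of $-\nabla\rho/|\nabla\rho|^2$ has speed at most one. By completeness, the
trajectory starting at $y$ reaches a zero of $\rho$ at time $\rho(y)$. The basins of
the zeros are open and $Y$ is connected. So there is exactly one zero $y_0$, and
$\mathrm{dist}(y,y_0)\le\rho(y)$. Thus $\rho^2$ is a proper Morse function whose only
critical point is a minimum, and $Y\simeq\R^{2N}$. Since $\rho$ is the pull-back of
a continuous function on $\D$, the map $\si$ is proper. Finally, if
$\si(y)=\si(y')$, we choose $V_+$ containing this line. Then $y$ and $y'$ are zeros
of $\rho$, so $y=y'$.
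\end{proof}

\begin{Prop}\label{criterion}
Let $X$ be a compact complex orbifold containing $X^\circ$ as the complement of a
nowhere dense analytic subset. Assume the following for every component $E$ of
$X-X^\circ$ of codimension one.
\begin{enumerate}[{\rm(a)}]
\item In an orbifold chart at a general point of $E$, the monodromy on $\P(V)$ is trivial.
\item In an orbifold chart at some point of $E$, the map $\si$ extends to an
immersion into $\P(V)$.
\end{enumerate}
Then the universal covering $Y$ of $X$ is a manifold diffeomorphic to $\R^{2N}$,
and $\si$ extends to a closed embedding $Y\to\D$. The monodromy gives an
isomorphism $\pi_1^{\rm orb}(X)\simeq\Ga$, and $\Ga$ is discrete.
\end{Prop}
\begin{proof}
Let a ball $U$ be an orbifold chart, and let $U^\circ$ be the part over $X^\circ$.
The group $\pi_1(U^\circ)$ is normally generated by meridians, so $\Phi$ is
single-valued on $U^\circ$ by (a). Let $\tilde U\to U$ be a composition of blow-ups
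with smooth centers which makes the boundary a normal crossing divisor. A
single-valued horizontal map extends holomorphically across such a divisor, with
values in the period domain (Section 9 of \cite{Gr}). It is constant on rational
curves (Section 9 of \cite{GS}), and hence on the fibers of $\tilde U\to U$. Thus
$\Phi$ extends to $U$.

Let $L\subset F^1$ be the extended flag. By continuity, $d\si$ is a map
$T_U\to\mathrm{Hom}(L,F^1/L)$ between bundles of rank $N$. Its determinant does not
vanish on $U^\circ$. By (b), it does not vanish identically on any $E$. Its zero
set therefore has codimension at least two, and so it is empty. Hence $\si$ is a
spacelike immersion in every chart.

On $Y$, the map $\si$ is single-valued and is locally injective in each chart. So
$Y$ has no isotropy. The induced metric is invariant under $\pi_1^{\rm orb}(X)$ and
$X$ is compact, so the metric is complete. By Proposition \ref{graph}, $\si$ is an
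equivariant closed embedding. Since $\pi_1^{\rm orb}(X)$ acts faithfully and
properly discontinuously on $Y$, the monodromy is faithful and discrete.
\end{proof}

To construct $X$, we use the following finite complex reflection groups:
$$
p[4]q\quad(\tfrac1p+\tfrac1q>\tfrac12),\qquad 2[6]q\quad(q=3,4),\qquad G(p,1,n).
$$
Their discriminants are those of the Coxeter groups $B_2$, $G_2$ and $B_n$
\cite{OS}. Their quotient maps are branched along the two components of the
discriminant with orders $(p,q)$, $(2,q)$ and $(p,2)$, respectively.

\section{The Schwarz map of $F_C$}\label{section-FC}
In this section, we verify (a) and (b) for the families (I) and (II).

\begin{Lem}\label{periods}
In {\rm(I)}, the four functions $f_I$ form a basis of the periods. In {\rm(II)},
the seven functions $f_I$ with $I\ne\{1,2,3\}$ form a basis of the periods.
\end{Lem}
\begin{proof}
In (I), all $a+\la_I$ and $b+\la_I$ lie between $B$ and $A$, so Proposition
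\ref{Goto} applies. In (II), we move $a$ slightly and let $A$ tend to $1$. Let
$I\ne\{1,2,3\}$. In the expression of $\De_I$ in Section 4 of \cite{G}, the factor
$d=e^{-2\pi\sqrt{-1}A}-1$ appears in the denominators of exactly those terms which
contain the small circle around $P=0$. So $d\cdot\De_I$ tends to the tube over a
twisted cycle in $P=0$. By Proposition \ref{Goto}, the limit of $d\int_{\De_I}\om_C$
is a non-zero multiple of $f_I$. Hence $f_I$ is a period of the residue $\om$. We
conclude by $\dim V=7$.
\end{proof}

We study the solutions near the point $o=(0,\dots,0,1)\in\C^m$. Put
$$
x'=(x_1,\dots,x_{m-1}),\quad \de=1-x_m,\quad \xi=\frac{x'}{\de^2},\quad
\ka=\frac{m-1}2-\mu-\sum_{j=1}^{m-1}\la_j .
$$
Then $\ka=\ka_1$ in (I) and $\ka=1/4$ in (II). In both cases $\ka+2\la_J\notin\Z$ for
all $J\subset\{1,\dots,m-1\}$.

\begin{Lem}\label{local}
After continuation along the $x_m$-axis, the span of $f_J$ and $f_{J\cup\{m\}}$
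has a basis
$$
u_J=x^{\la_J}\,h_J(x',\de),\qquad v_J=\de^{-\ka}\,\xi^{\la_J}\,h'_J(\xi,\de),
$$
where $h_J$ and $h'_J$ are units at the origin.
\end{Lem}
\begin{proof}
This span is a joint eigenspace of the loops around $x_j=0$, $j<m$. Its elements
have the form $f=x^{\la_J}\sum_n x'^n g_n(x_m)$. The polynomial $R$ does not vanish
on $|\xi_j|<\varepsilon$, $0<|\de|<\varepsilon$ for small $\varepsilon$, so the
expansion continues to this region. By the $m$-th equation of \eqref{EC}, $g_n$
satisfies the Gauss equation with parameters $(a+\la_J+|n|,\,b+\la_J+|n|,\,c_m)$.
Its exponents at $x_m=1$ are $0$ and $-\ka-2\la_J-2|n|$.

Split every $g_n$ according to these exponents. The two resulting parts of $f$
have different eigenvalues under the loop around $\de=0$ with $\xi$ fixed. So they
are linear combinations of $f$ and its continuation. In particular, they converge
and belong to the span. They have the stated forms with convergent power series
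$h_J$ and $h'_J$. Since $g_0$ runs through all solutions of its Gauss equation, we
can make the constant terms non-zero.
\end{proof}

We now construct $X$. In (I), we give $\P^2$ the order $p_k$ along $x_k=0$ and the
order $q$ along the conic $R=0$. The only points where $S$ is not normal crossing
are the three points at which the conic touches a line $x_k=0$. There $S$ is the
discriminant of $B_2$. If $\ka_k<0$, the group $p_k[4]q$ gives a chart. If
$\ka_k=1/r_k$, we perform a weighted blow-up and give the exceptional curve the
order $r_k$. For $k=1$, this is the blow-up at $o$ with weights $(2,1)$ for
$(x_1,\de)$. It has the smooth chart $(\xi,\de)$ and a second chart $\C^2/\pm1$. The
total divisor is normal crossing in these charts, so we obtain an orbifold.

In (II), we pass to the covering $x_k=\eta_k^2$. We give the four planes $\eta_k=0$
the order $4$, and the eight planes $\eta_0\pm\eta_1\pm\eta_2\pm\eta_3=0$ the order
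$2$. This arrangement is normal crossing except at the following places.
\begin{itemize}
\item Along $16$ lines, three planes of orders $4,2,2$ meet. The reflection group
$G(8,2,2)$ gives a transversal chart.
\item At the $12$ points $\eta_i=\eta_j=0$, $\eta_k=\pm\eta_{k'}$, six planes meet.
We blow up these points and give the exceptional divisors the order $4$.
\end{itemize}
Along an exceptional divisor, the arrangement is locally the product of this
divisor with one of the preceding types. So we obtain an orbifold. Let $X$ be its
quotient by the sign changes of the $\eta_k$.

\begin{Prop}\label{FC}
In {\rm(I)} and {\rm(II)}, the orbifold $X$ satisfies {\rm(a)} and {\rm(b)}.
\end{Prop}
\begin{proof}
By the symmetry of \eqref{sym}, it suffices to treat the following three cases.

\emph{The divisors $x_k=0$, $k\ge1$.} At the origin, $z_k=x_k^{\la_k}$ are orbifold
coordinates, and $f_I=\prod_{i\in I}z_i\cdot(\text{unit})$. These functions are
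holomorphic, and those with $|I|\le1$ define an immersion.

\emph{The divisor $R=0$.} Its order is $1/\mu$, so (a) follows from Lemma \ref{PL}.
By Lemmas \ref{periods} and \ref{local}, $u_J$ and $v_J$ are periods for $|J|\le1$.
The functions $(u_{\{j\}}/u_\emptyset)^{1/\la_j}=x_j\cdot(\text{unit})$, $j<m$,
restrict to a finite map on the germ of $R=0$ at $o$. So the periods $u_J$,
$|J|\le1$, are holomorphic and define an immersion of $R=0$ at its general points
near $o$. With the period $\tau^\mu\cdot(\text{unit})$, this gives (b).

\emph{The exceptional divisor over $o$.} At $\xi=\de=0$, the functions
$z_j=\xi_j^{\la_j}$ and $w=\de^{\ka}$ are orbifold coordinates. By Lemma \ref{local},
$$
w\,v_J=\prod_{j\in J}z_j\cdot(\text{unit}),\qquad
w\,u_J=w^{1+2\la_J/\ka}\prod_{j\in J}z_j\cdot(\text{unit}).
$$
The number $2\la_j/\ka$ is $2r_1/p_1$ in (I) and $1$ in (II). It is an integer, so
all these functions are holomorphic. They include $1,z_1,\dots,z_{m-1},w$ up to
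units, and these come from periods. This gives (a) and (b).
\end{proof}

\section{The Schwarz map of the twisted K3 periods}\label{section-K3}
We turn to (III). We give $X=\Om/G$ the order $2$ along $\Sigma$, the order $p$ along
$\be_{-1}=0$, and the order $q$ along $\be_2=0$. No blow-up is needed.

\begin{Prop}\label{orbifold}
These orders define an orbifold structure on $X$.
\end{Prop}
\begin{proof}
Fix $g\in\Om$. If $4\al^3+27\be^2$ were identically zero, then $\al$ and $\be$ would
be constant, which is excluded. So $y^2=g$ is an elliptic surface over the
$t$-line. This equation is minimal over $\C^*$, since $\deg\al\le1$ and
$\deg t\be\le3$. We describe the boundary divisor near $g$ by following the singular
points of nearby curves. Each limiting position gives a map from a neighborhood of
$g$ to a space $\C^{n}$ containing a Coxeter discriminant.

\emph{Points over $\C^*$.} Each singular point of $g=0$ is of type $ADE$, and there
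is at most one over each $t$. We map to the base of its miniversal deformation.
Here $n$ is the Milnor number.

\emph{The point $t=0$.} It contributes only if $\be_{-1}=0$. Let $k$ be the order of
$4\al^3+27\be^2$ at $0$. Since $(\al_0,\be_0)\ne0$, the fiber is of type $I_k$.
Suppose that singular points of nearby curves tend to $t=0$. Then $\pa_sg=\pa_tg=0$
shows that $s$ and $\be_{-1}/t^2$ are bounded. So $s$ tends to a double root of
$s^3+\al_0s+\be_0$, and $k\ge1$. In that case, let $s(t)$ be the solution of
$\pa_sg=0$ near this root. For nearby coefficients, the preparation theorem gives
\begin{equation}\label{roots}
t\,g(s(t),t)=(\text{unit})\cdot(t-t_1)\cdots(t-t_{k+1}).
\end{equation}
We map to the coefficients of this polynomial, so that $n=k+1$. The boundary is
given by $t_1\cdots t_{k+1}=0$, which is $\be_{-1}=0$, and by $t_i=t_j$. This is the
discriminant of $B_{k+1}$. For $k=0$ we use the function $\be_{-1}$, and $n=1$.

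\emph{The point $t=\infty$.} It contributes only if $\be_2=0$. Suppose that singular
points of nearby curves tend to $t=\infty$. The equations $3s^2=-\al(t)$,
$\pa_tg=0$ and $2s^3=\be(t)$ give
$$
\al_1s+\be_1+2\be_2t\to0,\qquad \tfrac23\al_1s+\be_1+\be_2t\to0 .
$$
Hence $\al_1s\to-3\be_1$ and $\be_2t\to\be_1$. If $\al_1\ne0$ at $g$, this is
impossible because $s\to\infty$. In that case we use the function $\be_2$, and $n=1$.
If $\al_1=0$ at $g$, then $\be_1\ne0$. Put $s=s'/\al_1$, $t=t'/\al_1^3$ and
$\be_2=\be'\al_1^3$. Then
$$
\al_1^3\,g=s'^3+s't'+\be_1t'+\be't'^2+O(\al_1^2),
$$
and $(s',t',\be')$ tends to $(-3\be_1,-27\be_1^2,-1/(27\be_1))$. The limit curve has
an ordinary node there. By the implicit function theorem, this part of $\Sigma$ is
one branch $\be_2=\al_1^3\cdot(\text{unit})$. Together with $\be_2=0$, it forms the
discriminant of $G_2$. We use $\be_2$ and a unit multiple of $\al_1$, and $n=2$.

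We claim that the sum of the numbers $n$ is at most $4$. Let $n_\infty\in\{0,1,2\}$
be the contribution of $\infty$, and let $n_*$ be the total contribution of $\C^*$.
The fiber at $\infty$ is of type $IV^*$, $III^*$ or $II^*$, with root lattice of rank
$6+n_\infty$. If $\be_{-1}\ne0$, the surface is a K3 surface with a fiber $II^*$ at
$0$. The Shioda--Tate formula gives $2+8+(6+n_\infty)+n_*\le20$. If $\be_{-1}=0$, the
surface is rational, and $2+\max(k-1,0)+(6+n_\infty)+n_*\le10$. The claim follows
in both cases.

Next we show that the product of these maps is a submersion. Its differential
sends a variation $(\dot\al,\dot\be)$ to the following data, where they occur:
\begin{itemize}
\item the classes of $\dot\al s+\dot\be$ in the Tjurina algebras
$\CO/(g,\pa_sg,\pa_tg)$ of the singular points;
\item the class of $t(\dot\al s(t)+\dot\be)$ modulo $t^{k+1}$, which is
$\dot\be_{-1}$ if $k=0$;
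\item the number $\dot\be_2$, or the pair $(\dot\be_2,\dot\al_1)$.
\end{itemize}
A Tjurina algebra is generated by $1$ and $s$ over $\C[t]$, and the annihilator of
$1$ kills $s$. So its quotient by $\C[t]\cdot1$ is cyclic of length at most $n/2$.
The polynomial $t\dot\be$ is an arbitrary section of $\CO_{\P^1}(3)$, and the total
length is at most $4$. By interpolation, the variations $\dot\be$ fill the direct
sum of the submodules $\C[t]\cdot1$, the summand at $0$, and the coordinate
$\dot\be_2$. The quotient by this sum has length at most $2$. It is filled by
$\dot\al$, which is an arbitrary section of $\CO_{\P^1}(1)$.

We now pull back the quotient maps of the Weyl groups of type $ADE$, of
$G(p,1,k+1)$, and of $\Z/q\Z$ or $2[6]q$. This gives a smooth Galois covering of a
neighborhood of $g$, with the required orders. The boundary is $G$-invariant, so the
restriction to a slice of the action gives a chart of $X$.
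\end{proof}

\begin{Lem}\label{ends}
\begin{enumerate}[{\rm(i)}]
\item Near a general point of $\be_{-1}=0$, there is a basis of twisted cycles such
that four periods are holomorphic and two are $\be_{-1}^{1/p}$ times holomorphic
functions.
\item Near every point with $\be_2=0$ and $\al_1\ne0$, there is a period of the form
$\be_2^{1/q}\cdot(\text{unit})$. At a general such point, its cycle is completed to a
basis by five cycles with holomorphic periods.
\end{enumerate}
\end{Lem}
\begin{proof}
We project $Z-D$ to the $t$-line. The twisted homology of a smooth fiber is the
first homology of the elliptic curve $y^2=g$. In general there are six nodal
fibers. In (i) two of them tend to $0$, and in (ii) one tends to $\infty$. Separate
them from the others by a fixed circle $|t|=\text{const}$. The monodromy of the
elliptic curve along this circle is trivial in (i), and has eigenvalues
$\pm\sqrt{-1}$ in (ii). After the twist by $t^\nu$, it has no eigenvalue $1$. So the
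part of $Z-D$ over the circle has no twisted homology. By the Mayer--Vietoris
sequence, the twisted homology is the direct sum of those of the two sides. The
side which does not degenerate gives four, respectively five, holomorphic periods.

On the other side we rescale. In (i), the substitution $t=\be_{-1}t'$ gives
$$
\om=\be_{-1}^{\nu}\;t'^{\nu}\bigl(s^3+\al_0s+\be_0+t'^{-1}+O(\be_{-1})\bigr)^{-1/2}
\,ds\wedge\frac{dt'}{t'} .
$$
In (ii), the substitution $s=UW/\be_2$, $t=UW^2/\be_2^2$ gives
$$
\om=\be_2^{\frac12-2\nu}\;U^{\nu}W^{2\nu-\frac12}\bigl(U+W+\al_1+O(\be_2)\bigr)^{-1/2}
\,\frac{dU\wedge dW}{UW}.
$$
The homology of this side is represented by fixed compact cycles in the new
variables, and the error terms are holomorphic on them. In (ii), the limit integral
over the regularized quadrant is
$$
\al_1^{3\nu-1}\,\frac{\Ga(\nu)\,\Ga(2\nu-\frac12)\,\Ga(1-3\nu)}{\Ga(\frac12)}\ne0 .
$$
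This last cycle is available for all values of the other coefficients.
\end{proof}

\begin{Prop}\label{K3}
In {\rm(III)}, the orbifold $X$ satisfies {\rm(a)} and {\rm(b)}. Moreover, the image
of $\si$ spans $V$.
\end{Prop}
\begin{proof}
The condition (a) follows from Lemmas \ref{PL} and \ref{ends}. We verify (b) at
$$
g_0=(s-1)(s^2+s-2+t)=s^3+(t-3)s+2-t .
$$
Here $\be_{-1}=\be_2=0$, $\al_1=1$ and $k=2$, and the curve is smooth over $\C^*$. So
the local type is $B_3\times A_1$, and $g_0$ lies on all three boundary components.
With the roots in \eqref{roots}, orbifold coordinates on a slice are
$$
z_j=t_j^{1/p}\quad(j=1,2,3),\qquad w=\be_2^{1/q}.
$$
By Lemmas \ref{PL} and \ref{ends} and Hartogs' theorem, the vector $\om\in V$ is a
holomorphic function of $(z,w)$. It is not zero at the origin. Indeed,
$H(\om,\om)=\int\om\wedge\bar\om$ is bounded below by the integral over a fixed small
ball in $Z-D$.

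Suppose that $|t_1|,|t_2|,|t_3|$ are distinct and non-zero. On the circle
$|t|=|t_j|$, the formula \eqref{roots} gives
$g(s(t),t)=O\bigl(\prod_{i\ne j}|t-t_i|\bigr)$. So the elliptic curves over this
circle tend uniformly to the nodal fiber of $g_0$ as $(z,w)\to0$. The integral of
$ds/y$ over their vanishing cycle tends to a constant $C_0\ne0$. Move the vanishing
cycle once around the circle, starting and ending at $t_j$, where it collapses.
This gives a locally finite twisted cycle $\gamma_j$, which can be regularized by
Proposition \ref{Hodge}\,(i). We have
\begin{equation}\label{gamma}
\int_{\gamma_j}\om=\Bigl(C_0\,\frac{e^{2\pi\sqrt{-1}\nu}-1}{\nu}+o(1)\Bigr)\,t_j^{\nu}.
\end{equation}
This period is holomorphic in the chart, and the estimate holds on an open cone.
So it vanishes at the origin, and its differential there is a non-zero multiple of
$dz_j$. Lemma \ref{ends}\,(ii) gives a further period $w\cdot(\text{unit})$. Since
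$\om\ne0$ at the origin, $\si$ is an immersion there.

The span of the image of $\si$ contains $F^1$, which has codimension one. If the
span were not $V$, the line $V^{0,2}=(F^1)^\perp$ would be constant. This line is
spanned by the conjugate of $\om^\vee=t^{-2\nu}\om$, since the exponents
$\frac12-3\nu$, $1+3\nu$, $\frac12$ of $\om^\vee$ are positive. But \eqref{gamma} holds
for $\om^\vee$ with $\nu$ replaced by $-\nu$. So the ratios of its periods are not
constant, which is a contradiction.
\end{proof}

Propositions \ref{criterion}, \ref{FC} and \ref{K3} give the first main theorem.

\begin{Th}[Uniformization]\label{main1}
For each member of the families {\rm(I)}, {\rm(II)} and {\rm(III)}, let $X$ be the
compact orbifold constructed above, and let $Y$ be its universal covering.
\begin{enumerate}[{\rm(i)}]
\item $Y$ is a manifold diffeomorphic to $\R^{2N}$, and the Schwarz map extends to a
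closed holomorphic embedding $\si:Y\to\D$.
\item The monodromy group $\Ga$ is discrete in $\PU(H)$, and it is isomorphic to
$\pi_1^{\rm orb}(X)$.
\item The inverse of the Schwarz map is single-valued and $\Ga$-invariant on
$\si(Y)$. It induces an isomorphism $\Ga\backslash\si(Y)\simeq X$.
\end{enumerate}
\end{Th}

\section{Thin monodromy groups}
Let $K$ be the cyclotomic field generated by the monodromy of $\CL$, and let $\CO_K$
be its ring of integers. The twisted cohomology with compact support and
coefficients in $\CO_K$ gives a lattice in $V$. The form $H$ takes values in $\CO_K$
on it, and the monodromy preserves it. Let $\Lambda\subset\PU(H)$ be the image of
the unitary group of this lattice. It is an arithmetic group containing $\Ga$. It
is a lattice in the product of the groups $\PU(H^\iota)$, where $\iota$ runs through
the complex places of $K$. We now prove the second main theorem.

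\begin{Th}[Thinness]\label{main2}
For each member of the families {\rm(I)}, {\rm(II)} and {\rm(III)}, the discrete group
$\Ga$ is Zariski dense in $\PU(2,2)$, $\PU(4,3)$ and $\PU(2,4)$, respectively. It has
infinite covolume in this group, and it has infinite index in $\Lambda$.
\end{Th}
\begin{proof}
We first show that $V$ remains irreducible on every finite unramified covering of
$\P^m-S$ or $\Om^\circ$. By Proposition 1.13 of \cite{D}, the variation of Hodge
structure on such a covering is a direct sum of variations whose local systems
are irreducible. Since $\dim V^{2,0}=1$, the vector $\om$ lies in one summand. Its
values span $V$, by Lemma \ref{periods} and Proposition \ref{K3}. So this summand
is $V$.

Let $M$ be the identity component of the intersection of $\mathrm{SL}(V)$ with the
Zariski closure of the linear monodromy group. By the above, $M$ acts irreducibly.
We use Proposition 6.4 of \cite{BH}. It says that if such a group is normalized by a
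reflection with special eigenvalue $\zeta\ne1$, then either $M=\mathrm{SL}(V)$, or
$\zeta=-1$ and $M=\mathrm{SO}(V)$.

In (I) and (III), Lemmas \ref{PL} and \ref{ends} give a reflection with
$\zeta=e^{\pm2\pi\sqrt{-1}/q}$ and $q\ge3$. In (II), Lemma \ref{PL} gives one with
$\zeta=-1$. By Lemma \ref{periods}, the loop around $x_1=0$ has the eigenvalue $1$
with multiplicity four, and a primitive eighth root of unity with multiplicity
three. If an orthogonal similitude has exactly two eigenvalues and their
multiplicities differ, then their squares are equal. So this loop does not normalize
$\mathrm{SO}(V)$. Thus $M=\mathrm{SL}(V)$ in all cases, and $\Ga$ is Zariski dense.

By Selberg's lemma, $\Ga$ has a torsion-free subgroup of finite index. By Theorem
\ref{main1}, this subgroup acts freely and cocompactly on $Y\simeq\R^{2N}$. So the
virtual cohomological dimension of $\Ga$ is $2N$. For an arithmetic group, this
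invariant is the dimension of the symmetric space minus the $\Q$-rank \cite{BS}.
Hence for $\Lambda$ it is at least
$$
2N(l+1)-\min(N,l+1)>2N .
$$
The same bound holds for any lattice in $\PU(l+1,N)$. Indeed, the real rank is at
least two, so such a lattice is arithmetic by Margulis' theorem. Therefore $\Ga$ is
not a lattice, and it has infinite index in $\Lambda$.
\end{proof}

\begin{Rem}
In the theory of Deligne and Mostow one has $l=0$. Then $\D$ is the ball, and
Proposition \ref{graph} says that a complete local isometry onto it is an
isomorphism. For $l\ge1$, the additional periods must also be single-valued in the
orbifold charts. This is the origin of the condition $p_k\mid2r_k$ in \eqref{INT}.
\end{Rem}

\end{document}
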